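\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Photon echoes at mode rates beyond the Zeeman bandwidth\\
using folded magnetic field gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We propose a three-level photon echo memory that accepts temporal modes at a
rate far above the broadening $B$ applied to its Raman line. Whereas the linear
gradient echo stores $B/2\pi$ modes per unit time, our scheme shelves a whole
block of modes in each dephasing time. For an optical decay rate $\gamma$, an
optical depth $d$ and $\gamma\ll B\ll\gamma d$, it reaches the rate
$\pi^{-1}(2\gamma dB/\arcsin\sqrt\theta)^{1/2}$ at storage efficiency $\theta$.
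We prove that, asymptotically, no field profile and no spatially uniform control
beam can do better. When $B$ is of order $\gamma$ or less, the optimal rate is
of order $B\sqrt d$. Reversing a single sawtooth field gives both scalings, with
the echo emitted in the forward direction.
\end{abstract}

A multiplexed quantum network needs memories that can take in many optical modes
before their atoms decohere. The three-level Gradient Echo Memory (GEM) of
H\'etet \emph{et al.}~\cite{Hetet} does this by spreading a Raman resonance over
a width $B$ with a linear Zeeman shift. It has since reached 87\% efficiency in
both warm and cold rubidium~\cite{Hosseini,Cho}. The original proposal requires
$B$ to cover the signal spectrum, as do later
treatments~\cite{Sparkes,Zhang,Everett}, so that about $BT/2\pi$ modes are
written in a time $T$. Without broadening, the best efficiency is fixed by the
optical depth $d$~\cite{Gorshkov} and the capacity grows as $\sqrt d$. Nunn
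\emph{et al.}~\cite{Nunn} found this scaling, and obtained a capacity linear in
$d$ with a broadening that also grows linearly in $d$. The scheme closest to
ours is that of Mazelanik \emph{et al.}~\cite{Mazelanik}, who used sawtooth and
other periodic light shifts to move stored pulses out of phase matching, one
temporal mode at a time. Recent bandwidth limits concern a single wave packet in
a cavity~\cite{Greggio} or stationary resonator networks~\cite{Churilov}. In
this paper, we show that the capacity supplied by the broadening can multiply
that of the unbroadened medium. We also determine how fast a free-space
three-level memory can be written when its Zeeman shifts are bounded.

We start from the weak-probe model of Ref.~\cite{Hetet}, without eliminating the
excited state. Let $0\le z\le1$ be the scaled position, $\mathcal E$ the probe,
and $P$ and $S$ the optical and ground state coherences. In the normalisation of
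Ref.~\cite{Gorshkov}, where the resonant transmission is $e^{-2d}$,
\begin{equation}\label{mb}
\begin{aligned}
\partial_z\mathcal E&=i\sqrt\Gamma P,\\
\partial_tP&=-[\gamma+i\Delta(t)]P+i\sqrt\Gamma\,\mathcal E+i\Omega(t)S,\\
\partial_tS&=-i\delta(z,t)S+i\Omega^*(t)P,
\end{aligned}
\end{equation}
with $\Gamma=\gamma d$. The atoms are at rest and ground state decay is
neglected. The equations are passive, so only vacuum noise enters and the
amplitudes determine the quantum channel~\cite{Gorshkov}. The control $\Omega$
and detunings $\Delta$ and $\delta$ are arbitrary bounded functions, subject
only to
\begin{equation}\label{range}
\sup_z\delta(z,t)-\inf_z\delta(z,t)\le B .
\end{equation}
Let $f(t)$ be the input field, $|1\rangle$ the constant function and
$(V\sigma)(z)=\int_0^z\sigma$. The pair $\psi=(P,S)$ then obeys
\begin{equation}\label{op}
\dot\psi=-\cL\psi+i\sqrt\Gamma f\,|1\rangle e_P,\qquad
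\cL=(\gamma+\Gamma V)\Pi_P+iH_c+i\delta\,\Pi_S,\qquad
H_c=\begin{pmatrix}\Delta&-\Omega\\-\Omega^*&0\end{pmatrix},
\end{equation}
where $e_P=(1,0)$ and $\Pi_P$, $\Pi_S$ project on the two components. Since
$V+V^\dagger=|1\rangle\langle1|$, the undriven evolution is a contraction.

Writing during $0<t<T$ defines a map $W:f\mapsto S(\cdot,T)$. For $0<\theta<1$,
we let $M$ be the largest dimension, over all permitted controls, of a space of
signals on which $\|Wf\|^2\ge\theta\|f\|^2$. Every superposition of the $M$
modes must therefore be stored with efficiency at least $\theta$. An upper bound
on $M$ also holds for storage followed by any passive recall. Conversely,
$\cL^\dagger$ describes backward propagation with the signs of $\Omega$,
$\Delta$ and $\delta$ changed. Playing these controls in reverse order gives the
backward echo $-(W^\dagger Wf)(T-t)$, whose efficiency is at least $\theta^2$.
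This is the usual symmetry of reversible broadening~\cite{Kraus,Moiseev}.

We can now state the results. They hold at fixed $\theta$ in any limit where the
ratios indicated by $\ll$ tend to zero, and $\simeq$ and $\lesssim$ allow a
factor $1+o(1)$. If $\gamma\ll B\ll\Gamma$, $1\ll BT$ and
$T\sqrt{\Gamma B}\ll d$, then
\begin{equation}\label{main}
M\simeq\frac T\pi\sqrt{\frac{2\gamma dB}{\arcsin\sqrt\theta}} .
\end{equation}
For $\theta$ close to one this exceeds $BT/2\pi$ by the unbounded factor
$4\sqrt{\gamma d/\pi B}$. For weaker fields, put $\lambda=\ln(1/\theta)$. If
$B\le2\pi\gamma/\lambda$ and $1\ll BT\ll\sqrt d$, then
\begin{equation}\label{weak}
\frac{BT\sqrt{2\lambda d}}{\pi^2}\lesssim M\lesssim
\frac{BT\sqrt{6\lambda d}}{2\pi\theta},
\end{equation}
and the two sides differ by a factor below $2.73/\theta$. Finally, if the field
is restricted to a linear gradient $\delta=\eta(t)z$, then for $d\gg1$ and any
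control beam
\begin{equation}\label{lin}
\theta M_{\rm linear}\lesssim\frac{BT}{\sqrt3\,\pi}+\sqrt{\frac d{2\pi}} .
\end{equation}
With a linear gradient the two capacities only add. We first construct the
memory and then prove the three upper bounds.

Throughout we use the Bessel function response of a two-level
medium~\cite{Burnham,Gorshkov},
\begin{equation}\label{hankel}
\varphi_u(z)=(e^{-uV}1)(z)=J_0(2\sqrt{uz}),\qquad
\hat\sigma(u)=\langle\varphi_u|\sigma\rangle,\qquad
\int_0^\infty|\varphi_u\rangle\langle\varphi_u|\,\dd u=1 .
\end{equation}
The last identity is the isometry of the Hankel transform. The power series of
$J_0$ gives $-\partial_zz\partial_z\varphi_u=u\varphi_u$ and
$-\partial_uu\partial_u\varphi_u=z\varphi_u$.

The memory works in $K$ slots of length $\tau$, each followed by a brief control
pulse. During a slot $\Omega=\Delta=0$, and a block of signal modes enters
during its last part, of length $\tau_0\le\tau$. The light is slowed in the
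wings of the optical line, and the pulse transfers it to the ground states, much
as in Ref.~\cite{Lauro}. During the next slot the magnetic field gives this
block a fine spatial phase pattern, which hides it from all later pulses. The
field is off during the pulses.

To define the modes, put $N=\Gamma\tau_0$ and $p=\gamma\tau_0$. In each use
below $N\to\infty$, $p$ is bounded and $K\sqrt N/d\to0$. Divide the medium into
$\ell$ equal intervals $I$ with centres $z_I$ and indicator functions $\chi_I$.
For a small $\epsilon>0$, take the orthonormal profiles
\begin{equation}\label{modes}
\sigma=\sqrt\ell\,\chi_I(z)e^{ikz},\qquad k=\kappa\sqrt N\in2\pi\ell\,\mathbb Z,
\qquad\epsilon\le|\kappa|\le1/\epsilon,\qquad\kappa^2z_I\le1-\epsilon .
\end{equation}
Their density in the $(z,\kappa)$ plane is $\sqrt N/2\pi$, and the region
$\kappa^2z<1$ has area 4. There are thus $2\sqrt N/\pi$ of them, up to a
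fraction that is arbitrarily small for small $\epsilon$ and large $\ell$. We
write $\approx$ when a difference can be made arbitrarily small in norm,
uniformly over these modes. The order is to fix $\epsilon$, choose $\ell$ and
the pulse parameter $s_0$ below large, and then take the limit. Three estimates
are needed.

The first describes absorption and emission. Approximate $\sqrt\ell\chi_I$ in
norm by a smooth unit vector $g$ supported inside $I$. For $\sigma=ge^{ikz}$ we
have $-\partial_zz\partial_z\sigma=k^2z\sigma+O(|k|)$, so
\[
\|(u/N-\kappa^2z_I)\hat\sigma\|\le\kappa^2/\ell+O(N^{-1/2}).
\]
Hence $\hat\sigma$ is concentrated near $u=k^2z_I<N$. If the slot ends at $t_j$,
the input $f(t_j-u/\Gamma)=-i\sqrt\Gamma\hat\sigma(u)$, restricted to $0<u<N$,
leaves
\begin{equation}\label{absorb}
P(t_j)=\int_0^Ne^{-u/d}\hat\sigma(u)\varphi_u\,\dd u\approx
e^{-p\kappa^2z_I}\sigma .
\end{equation}
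Likewise $P=\sigma$ radiates the backward field
$i\sqrt\Gamma e^{-\gamma t}\hat\sigma(\Gamma t)$, while its own transform
becomes $e^{-\gamma t}\hat\sigma(u+\Gamma t)$. It therefore leaves within one
slot, with the amplitude factor $e^{-p\kappa^2z_I}$. For forward emission $z_I$
is replaced by $1-z_I$, provided $\kappa^2(1-z_I)\le1-\epsilon$.

The second estimate describes the pulse, which is an adiabatic passage followed
by its mirror image. Put $\omega_0=\Gamma/\sqrt N$ and $s=\omega_0t$. For
$0<s<s_0$ let $\Omega=\omega_0\sin(\pi s/s_0)$, while $\Delta/\omega_0$ rises
linearly from $\epsilon/2$ to $2/\epsilon$. The second half is defined by
$H_c(2s_0-s)=-H_c(s)$. The pulse lasts $2s_0\tau_0/\sqrt N\ll\tau$, so
$K\simeq T/\tau$. Its generator in the time $s$ is
\begin{equation}\label{gen}
(\sqrt N/d+\sqrt N\,V)\Pi_P+iH_c/\omega_0 .
\end{equation}
The vector $\tilde\sigma=\partial_z(ge^{ikz})/ik\approx\sigma$ satisfies
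$V\tilde\sigma=ge^{ikz}/ik$ exactly. Thus
$\sqrt NV\tilde\sigma=-i\nu\tilde\sigma+O(N^{-1/2})$ with $\nu=1/\kappa$. By
Duhamel's formula, the pulse acts on the profile $\sigma$ as the two-level
Hamiltonian $H_c/\omega_0-\nu\Pi_P$, up to a vanishing error. If $U_1(\nu)$ is
the two-level propagator of the first half, that of the whole pulse is
\begin{equation}\label{pulse}
U_1(-\nu)^{-1}U_1(\nu).
\end{equation}
For $\epsilon\le|\nu|\le1/\epsilon$ the gap stays open throughout the first
half, and the detuning $\Delta/\omega_0-\nu$ changes sign exactly when $\nu>0$.
By the adiabatic theorem, one factor in Eq.~(\ref{pulse}) exchanges $P$ and $S$
and the other is diagonal, with errors $O(1/s_0)$. Up to phases, the pulse
therefore exchanges $P$ and $S$ for every mode in Eq.~(\ref{modes}).

The third estimate concerns the blocks already stored. At $\nu=0$ the propagator
(\ref{pulse}) is exactly the identity. Comparing Eq.~(\ref{gen}) with this case
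by Duhamel's formula, a pulse changes a normalised spin wave $\xi$ by at most
\begin{equation}\label{dark}
2s_0\sqrt N\,\bigl(1/d+\|V\xi\|\bigr).
\end{equation}
The last two estimates also hold for the adjoint pulse, with $V^\dagger$ in
place of $V$. Errors from successive steps at most add, since every step is a
contraction.

These estimates treat one mode at a time, but they extend to superpositions.
Suppose an operator sends $m$ vectors to multiples $c_a\ne0$ of $m$ others, with
root mean square error $\varepsilon$. Suppose also that both Gram matrices are
within $\varepsilon\sqrt m$ of the identity in the Hilbert--Schmidt norm
$\|\cdot\|_2$. An operator on $\mathbb C^m$ with
$\|\cdot\|_2\le\varepsilon\sqrt m$ has at most $\varepsilon m$ singular values
above $\sqrt\varepsilon$. Applying this to the error and to the two Gram
matrices leaves a subspace of dimension at least $(1-3\varepsilon)m$ on which
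the amplitude factor is at least $\min|c_a|-O(\sqrt\varepsilon)$. Our waveforms
meet the Gram condition, because they come from an orthonormal family by
removing tails of small weight.

The simplest field is a gradient folded into $n$ teeth,
\begin{equation}\label{saw}
\delta(z)=B\,(nz-\lfloor nz\rfloor),\qquad\tau=2\pi/B,\qquad n\gg\sqrt N\ln K .
\end{equation}
Each slot multiplies $S$ by $e^{-2\pi inz}$, as a linear gradient of width $nB$
would~\cite{Mazelanik}. A mode written $j\ge1$ slots earlier has
$\|V\xi\|\le2\sqrt\ell/|k-2\pi nj|$. The errors (\ref{dark}) from all pulses
then sum to $O(K\sqrt N/d+\sqrt N\ln K/n)$, which tends to zero. To recall the
light we reverse the sawtooth and repeat the same pulses, each now followed by a
slot. The blocks return to their original profiles in reverse order, and each is
transferred to $P$ and emitted in the forward direction. For the modes with
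$\kappa^2\le1-\epsilon$, the amplitude factor for storage and recall together is
$e^{-p\kappa^2}\ge e^{-p}$. As $\epsilon\to0$ there are $K\sqrt N/\pi$ of them.
Under the conditions of Eq.~(\ref{main}), the choice $\tau_0=\tau$ gives forward
echoes of $(T/\pi)\sqrt{\Gamma B/2\pi}$ modes with efficiency tending to one.
Under those of Eq.~(\ref{weak}), the choice $p=\lambda/2$ gives
$(BT/2\pi^2)\sqrt{\lambda d/2}$ modes with total efficiency $\theta$.

To reach the constant in Eq.~(\ref{main}) we change the pattern in each slot.
Divide the medium into $n\gg K^2N$ equal cells and let $r_j(z)=\pm1$ be
independent fair signs for each cell and each slot $j$. For an angle
$0<\alpha\le\pi/2$, set
\begin{equation}\label{rand}
\delta=\tfrac12Br_j(z),\qquad\tau=2\alpha/B,\qquad
D_j=e^{-i\tau\delta}=\cos\alpha-ir_j\sin\alpha .
\end{equation}
Since $W$ and $W^\dagger$ have the same singular values, it is enough to follow
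the spin waves
\[
\xi_{j,\sigma}=D_K\cdots D_{j+2}\,r_{j+1}\sigma,\qquad1\le j<K,
\]
through the adjoint sequence. The slots $K,\dots,j+2$ remove the factors $D$.
Slot $j+1$ then produces
\[
D_{j+1}^\dagger r_{j+1}\sigma=i\sin\alpha\;\sigma+\cos\alpha\;r_{j+1}\sigma .
\]
The first term is transferred to $P$ by pulse $j$ and leaves during slot $j$.
Every other profile met by a pulse has the form $\xi=r_{j+1}w\sigma$, where
$|w|=1$ and $w$ is independent of $r_{j+1}$. Averaging over $r_{j+1}$ removes
the cross terms between cells, and the Cauchy--Schwarz inequality in each cell
gives $\mathbb E\|V^\dagger\xi\|^2\le1/n$. By Eq.~(\ref{dark}), the root mean
square error accumulated by these profiles is at most
$2s_0K\sqrt N(1/d+1/\sqrt n)$, which tends to zero.

The vectors $\xi_{j,\sigma}$ with equal $j$ are orthonormal. For different $j$,
averaging over the pattern of lowest index bounds their mean square overlap by
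$\ell/n$. The mean square deviation of their Gram matrix from the identity is
thus $O(K^2N/n)$, which also vanishes. By Markov's inequality, some fixed choice
of signs makes both this deviation and the mode-averaged error small. We
conclude that, with arbitrarily small relative corrections,
\begin{equation}\label{ach}
\frac{2T}{\pi\tau}\sqrt{\Gamma\tau_0}\quad\text{modes are stored with efficiency
at least}\quad e^{-2\gamma\tau_0}\sin^2\alpha .
\end{equation}
Taking $\tau_0=\tau$ and $\alpha$ just above $\arcsin\sqrt\theta$ proves the
lower bound in Eq.~(\ref{main}). Taking $\alpha=\pi/2$ and $\tau_0$ just below
$\lambda/2\gamma$ proves the lower bound in Eq.~(\ref{weak}).

We next show that no control can exceed Eq.~(\ref{main}). We separate the spin
waves at a wavevector $k_c$. Those above $k_c$ can be filled directly by the
light, at a rate limited by their small group velocity. They can also be filled
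from below $k_c$, at a rate limited by $B$. The best choice of the boundary will
be
\[
k_c=\sqrt{2\alpha\Gamma/B}\gg1,\qquad\alpha=\arcsin\sqrt\theta .
\]

To make the separation exact, move the midrange value of $\delta$ into $H_c$, so
that $|\delta|\le B/2$ and $H_c(t)$ is some Hermitian $2\times2$ matrix. Let
$\cH$ be the isometry $\sigma\mapsto\hat\sigma$, with $\hat\sigma$ extended by
zero to $u<0$. On the whole $u$ axis consider
\begin{equation}\label{line}
\dot\Psi=-(\Gamma\Pi_P\partial_u+iH_c)\Psi-A\Psi
+i\sqrt\Gamma f(t)\,\delta_{\rm D}(u)e_P,\qquad
A=\cH(\gamma\Pi_P+i\delta\,\Pi_S)\cH^\dagger,
\end{equation}
where $\delta_{\rm D}$ is the Dirac delta. The solution that starts from zero
stays in $u\ge0$. Because $\partial_u\varphi_u=-V\varphi_u$ and $\varphi_0=1$,
the projection $\psi=\cH^\dagger\Psi$ solves Eq.~(\ref{op}).

Let $\omega$ be the Fourier variable conjugate to $u$. The first term of
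Eq.~(\ref{line}) generates a free evolution by the unitary matrix
$\cU(t,\omega)$, whose Hamiltonian is $\Gamma\omega\Pi_P+H_c(t)$. Define
\begin{equation}\label{inj}
(\cJ f)(\omega)=i\sqrt{\frac\Gamma{2\pi}}\int_0^T
\cU(t,\omega)^\dagger e_P\,f(t)\,\dd t .
\end{equation}
This map is an isometry, since for $A=0$ the source raises $\|\Psi\|^2$ at the
rate $|f|^2$ and produces $\cU(T)\cJ f$. Under free evolution to a time $t$, the
part of $\cJ f$ due to later inputs lies in $u\le0$, where $A$ vanishes. Adding
this part to $\Psi$ gives a solution of Eq.~(\ref{line}) with no source. Hence
$\Psi(T)=U\cJ f$, where the contraction $U$ is the propagator with no source.

Let $Q_b$ project on $|\omega|>1/k_c$, and let $Q_d=1-Q_b$. Then
\begin{equation}\label{split}
W=\Pi_S\cH^\dagger\bigl(Q_bUQ_b+UQ_d+Q_dUQ_b\bigr)\cJ .
\end{equation}
Write $\mathcal N(X;x)$ for the number of singular values of $X$ above $x$. It
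satisfies $\mathcal N(X+X';x+x')\le\mathcal N(X;x)+\mathcal N(X';x')$ and cannot
increase on multiplication by a contraction. We count the three terms in turn,
for a fixed small $\varepsilon>0$.

For the first term we use the Laplace transform
$\int_0^\infty e^{-\zeta u}\varphi_u(z)\,\dd u=e^{-z/\zeta}/\zeta$. With
$\zeta=i\omega$ and $k=1/\omega$, it shows that $\cH^\dagger Q_b$ has the
singular values of the kernel $e^{ikz}/\sqrt{2\pi}$ on $0<z<1$, $|k|<k_c$. For
each of the two components, with $\|\cdot\|_1$ the trace norm,
\begin{equation}\label{bright}
\|\cH^\dagger Q_b\|_2^2=k_c/\pi,\qquad\|\cH^\dagger Q_b\|_1\lesssim k_c/\pi .
\end{equation}
To see the second relation, multiply $e^{ikz}$ by a smooth window that equals
one on $[0,1]$ and is supported in an interval of length $1+\varepsilon'$.
Expand the product in a Fourier series on that interval. The coefficient at
wavevector $q$ falls faster than any power of $|q-k|$, so the terms with
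$|q|>k_c$ have total trace norm $O(1)$. The remaining terms have rank at most
$(1+\varepsilon')k_c/\pi+1$. The inequality
$\|X\|_1\le\sqrt{\operatorname{rank}X}\,\|X\|_2$ gives the claim, since
$\varepsilon'$ is arbitrary. The first term of Eq.~(\ref{split}) thus has at
most $k_c/\pi\varepsilon^2$ singular values above $\varepsilon$.

For the second term we compare two traces, following Landau~\cite{Landau}. Let
$\mu_j\in[0,1]$ be the eigenvalues of $\cJ^\dagger Q_d\cJ$.
Equation~(\ref{inj}) gives $\sum_j\mu_j=\Gamma T/\pi k_c$. The kernel of
$\cJ\cJ^\dagger$ is
\[
\frac\Gamma{2\pi}\int_0^T\cU(t,\omega)^\dagger\Pi_P\,\cU(t,\omega')\,\dd t
=\frac{\cU(T,\omega)^\dagger\,\cU(T,\omega')-1}{2\pi i(\omega-\omega')},
\]
whose norm is at most $\min(\Gamma T,2/|\omega-\omega'|)/2\pi$ for every
control. Integrating its square over $|\omega|<1/k_c<|\omega'|$ gives
\[
\sum_j\mu_j(1-\mu_j)=\|Q_d\cJ\cJ^\dagger Q_b\|_2^2
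=O\bigl(\ln(\Gamma T/k_c)\bigr),
\]
where $\Gamma T/k_c\gg1$. Each $\mu_j>\varepsilon^2$ satisfies
$1\le\mu_j+\mu_j(1-\mu_j)/\varepsilon^2$, and so
\begin{equation}\label{direct}
\mathcal N(Q_d\cJ;\varepsilon)\lesssim\frac{\Gamma T}{\pi k_c} .
\end{equation}

For the third term we need a speed limit for a subspace. Such limits are known
for the largest principal angle~\cite{Albeverio}, and here we bound the sum of
the angles. We work in the interaction picture of $\cU$, which commutes with
$Q_b$, and put $X=Q_dU(t)Q_b$ and $Z=Q_bU(t)Q_b$. Then $X(0)=0$ and
\[
\dot X=-Q_dAQ_dX-Q_dAQ_bZ .
\]
Since $X^\dagger X+Z^\dagger Z\le1$, there is a contraction $C$ with
$Z=C(1-X^\dagger X)^{1/2}$. Let $Xv_j=x_jw_j$ be the singular value
decomposition. Take a smooth $F$ that vanishes near zero and obeys
$0\le F'(x)\le(1-x^2)^{-1/2}$. As $A+A^\dagger\ge0$, the first term of $\dot X$
cannot raise a singular value, and we find
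\[
\frac{\dd}{\dd t}\sum_jF(x_j)
=\sum_jF'(x_j)\operatorname{Re}\langle w_j|\dot Xv_j\rangle
\le\sum_j|\langle w_j|AQ_bCv_j\rangle|\le\|AQ_b\|_1 .
\]
Equation~(\ref{bright}) bounds the right-hand side by
$(1+o(1))(\gamma+B/2)k_c/\pi$. Letting $F$ approach $\arcsin$ and using
$\gamma\ll B$,
\begin{equation}\label{angle}
\mathcal N(Q_dUQ_b;x)\lesssim\frac{BTk_c}{2\pi\arcsin x} .
\end{equation}
We now add the three counts with $x=\sqrt\theta-3\varepsilon$. The first is
negligible because $BT\gg1$. Letting $\varepsilon\to0$ after the limit,
\[
M\lesssim\frac{\Gamma T}{\pi k_c}+\frac{BTk_c}{2\pi\alpha}
=\frac T\pi\sqrt{\frac{2\Gamma B}\alpha},
\]
which completes the proof of Eq.~(\ref{main}).

In weak fields it is spontaneous emission that limits the size of a block. For
$0\le a<\theta$ define
\[
y(u)=\max(e^{-2u/d}-a,0),\qquad
Y=\int_0^\infty y(u)|\varphi_u\rangle\langle\varphi_u|\,\dd u,\qquad G=a+Y .
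\]
At $a=0$ this is the efficiency kernel of Gorshkov \emph{et
al.}~\cite{Gorshkov}, and the argument below extends their control-independent
branching ratio. Integration by parts gives
$VY+YV^\dagger=(1-a)|1\rangle\langle1|
+\int y'|\varphi_u\rangle\langle\varphi_u|\,\dd u$. Hence
\begin{equation}\label{lyap}
2\gamma G+\Gamma(VG+GV^\dagger)-\Gamma|1\rangle\langle1|
=\int_0^\infty(2\gamma a+2\gamma y+\Gamma y')
|\varphi_u\rangle\langle\varphi_u|\,\dd u\ge0,
\end{equation}
since the bracket is zero where $y>0$ and equals $2\gamma a$ elsewhere.

Let $W_t$ map $f$ to $\psi(t)$, and put $h=W_tW_t^\dagger$. Then $h(0)=0$ and
$\dot h=-\cL h-h\cL^\dagger+\Gamma|1\rangle\langle1|\Pi_P$. We let $G$ act
equally on both components, so that it commutes with $H_c$.
Equation~(\ref{lyap}) then yields
\[
\frac{\dd}{\dd t}(h-G)\le-\cL(h-G)-(h-G)\cL^\dagger-i[\delta,Y]\Pi_S .
\]
The last term is traceless, so its positive part carries half of its trace norm.
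Duhamel's formula gives $h(T)\le G+R$, with $R\ge0$ and
$\Tr R\le\frac12\int_0^T\|[\delta,Y]\|_1\dd t$. We restrict this to the $S$
component and take the trace over the $M$ leading eigenvectors of $WW^\dagger$.
With $|\delta|\le B/2$, the result is
\begin{equation}\label{exact}
(\theta-a)M\le\Tr Y+\frac12\int_0^T\|[\delta,Y]\|_1\,\dd t
\le\Bigl(1+\frac{BT}2\Bigr)\Tr Y .
\end{equation}
This inequality is valid for all $d$, $B$ and $T$.

To evaluate the trace, put $x=2\sqrt u$. Standard Bessel integrals give
$\|\varphi_u\|^2=J_0^2(x)+J_1^2(x)$ and
\[
\int_0^u\|\varphi_{u'}\|^2\dd u'
=\tfrac12\bigl[x^2(J_0^2+J_1^2)-xJ_0J_1\bigr]=\frac{2\sqrt u}\pi+O(1).
\]
For $a>0$ it follows that
\[
\Tr Y=\frac{\sqrt{2d\ln(1/a)}}\pi\int_0^1(a^{s^2}-a)\,\dd s+O(1),
\]
and by convexity the integral is at most $2(1-a)/3$. We choose $a=\theta^3$ and
use $2(1-\theta^3)\le3(1-\theta^2)$. Equation~(\ref{exact}) then gives the upper
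bound in Eq.~(\ref{weak}).

For a linear gradient we take $a=0$, so that $\Tr Y\simeq\sqrt{d/2\pi}$, and
compute the commutator. Using $z\varphi_u=-\partial_uu\partial_u\varphi_u$ and
integrating by parts,
\[
[z,Y]=\int_0^\infty u\,y'(u)\bigl(|\partial_u\varphi_u\rangle\langle\varphi_u|
-|\varphi_u\rangle\langle\partial_u\varphi_u|\bigr)\dd u .
\]
Therefore $\frac12\|[z,Y]\|_1\le
\int|y'|\,u\|\varphi_u\|\|\partial_u\varphi_u\|\,\dd u$. For large $u$,
\[
\|\varphi_u\|^2\simeq\frac1{\pi\sqrt u},\qquad
u^2\|\partial_u\varphi_u\|^2=u\int_0^1zJ_1^2(2\sqrt{uz})\,\dd z
\simeq\frac{\sqrt u}{3\pi}.
\]
The weight $|y'|$ has unit integral and moves to large $u$ as $d$ grows, so
$\frac12\|[z,Y]\|_1\lesssim1/(\sqrt3\pi)$. With $|\eta|\le B$, the first
inequality in Eq.~(\ref{exact}) proves Eq.~(\ref{lin}).

The main advantage of folding the gradient is that the field no longer has to
resolve individual modes. The dispersion of the optical line separates the modes
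within a block, and the field only separates one block from the next. In the
regime of Eq.~(\ref{weak}), a given number of modes needs a product $BT$ smaller
by a factor of order $\sqrt d$ than in the standard GEM. No pulse area has to be
calibrated, since the transfer is adiabatic and the cancellation at $\nu=0$ in
Eq.~(\ref{pulse}) holds for any overall control amplitude.

The price is a timed train of chirped pulses, with Rabi frequency
$\sqrt{\Gamma/\tau_0}$, and a finely structured field. The random patterns that
attain Eq.~(\ref{main}) are much finer than the sawtooth. Light shifts in cold
atoms~\cite{Mazelanik} may be more suitable than coils around a warm cell, where
motion would erase the gratings. Our rates are asymptotic, and we have not
estimated the corrections at present optical depths. The best constant in
Eq.~(\ref{weak}) remains open. The upper bounds also cover spatially chirped
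controls~\cite{Chirp}, because a control phase can be absorbed into $S$ and its
spread of frequencies counted in $B$. They do not cover cavities, control
amplitudes that vary along the medium, or an inhomogeneously broadened optical
line.

In conclusion, we have shown that the applied broadening does not by itself fix
the rate at which a three-level echo memory accepts modes. For
$\gamma\ll B\ll\gamma d$ the limit is set by the geometric mean of $B$ and
$\gamma d$, and we have found its exact coefficient at every storage efficiency.
In weaker fields the limit is of order $B\sqrt d$. A linear gradient adds modes
only at a rate of order $B$, while a reversed sawtooth reaches both optimal
scalings with forward recall.

\end{document}
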